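\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{assumption}[theorem]{Assumption}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\poly}{\operatorname{poly}}
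\newcommand{\tr}{\operatorname{tr}}
\newcommand{\op}{\mathrm{op}}

\title{Noise and Whitening Remove the Spurious Local Minima\\ of the DDPM Objective for Gaussian Mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Local search for a mixture of three or more Gaussians is obstructed by spurious local optima. The existing analysis of gradient descent on the denoising diffusion probabilistic model (DDPM) objective avoids them by assuming separated centers and a warm start.

We show that the noise of the diffusion, together with a linear whitening of the data, eliminates these optima. As a result, noisy gradient descent on the DDPM objective, started from any bounded initialization with a student no larger than the ground truth, recovers the parameters in polynomial time in two settings:
\begin{enumerate}
\item A softmax student learns uniform mixtures of $K$ spherical Gaussians with affinely independent centers, even when the centers are only $1/\poly(d)$ apart.
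\item A $\tanh$ network with $K$ hidden units learns mixtures of $2^K$ spherical Gaussians whose centers are the signed sums of $K$ linearly independent vectors.
\end{enumerate}
Nearly equidistant centers need no whitening. In general, omitting either the noise or the whitening can bring spurious minima back. The main ingredient is a theorem about orthogonal matrices with unit row sums: on this group, the sum of the cubes of the entries has no local maxima other than the permutation matrices.
\end{abstract}

\tableofcontents

\section{Introduction}

A diffusion model is trained by running gradient descent on a denoising loss, the \emph{DDPM objective}~\cite{HJA20}. If training finds a near-optimal denoiser, the model generates accurate samples under very weak assumptions~\cite{CCL23,LLT23}. The objective is nonconvex, however, and there are few distributions for which training is known to succeed.

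Shah, Chen and Klivans~\cite{SCK23} took up this problem for the mixture
\begin{equation}\label{eq:mixture}
q=\frac1K\sum_{i=1}^K\cN(\mu_i^*,\Id),
\end{equation}
using as the student network the score function of a mixture with $K$ trainable centers. For $K=2$ they proved convergence from a random initialization, with almost no separation. For larger $K$ they needed separation $\Omega(\sqrt{\log\min(K,d)})$ and a student center initialized near every true center.

There is good reason to suspect that such a warm start is necessary. At low noise the gradient updates resemble those of the EM algorithm~\cite{SCK23}. The likelihood has bad local maxima already for $K=3$, and there are mixtures on which randomly initialized EM fails with probability $1-e^{-\Omega(K)}$~\cite{JZB16}. On the other hand, a diffusion model is free to choose its noise level. This suggests the question:
\begin{center}
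\emph{Can gradient descent on the DDPM objective learn many Gaussians without a warm start?}
\end{center}
We prove that it can, and that the reason is geometric.

\begin{theorem}[Informal, see Theorems~\ref{thm:regular} and~\ref{thm:general}]\label{thm:inf1}
Suppose the centers in~\eqref{eq:mixture} are affinely independent. After whitening, and at a logarithmically large noise scale, the DDPM objective of the $K$-component student has no spurious local minima in a ball of polynomial radius. Noisy gradient descent from any bounded initialization efficiently recovers the centers. If the centers are nearly equidistant, whitening is not needed.
\end{theorem}

The student for two Gaussians is a single $\tanh$ neuron. Adding neurons, rather than components, leads to mixtures with exponentially many components. The same method handles these.

\begin{theorem}[Informal, see Theorem~\ref{thm:factorial}]\label{thm:inf2}
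Let $q$ be the uniform mixture of the $2^K$ Gaussians $\cN(\pm\mu_1^*\pm\dots\pm\mu_K^*,\Id)$, where the $\mu_i^*$ are linearly independent. After whitening, noisy gradient descent on the DDPM objective of a $\tanh$ network with $K$ hidden units, from any bounded initialization, efficiently recovers the $\mu_i^*$.
\end{theorem}

\noindent Here ``efficiently'' means with time and samples polynomial in $d$, $K$, the inverse accuracy, the norm of the parameters, and the inverse of their least nonzero singular value. The training procedure is Algorithm~\ref{alg:gd}. It is the algorithm of~\cite{SCK23}, with a small random perturbation added to each gradient.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{\textsc{NoisyDenoiser}$(t,\Theta^{(0)},\eta,r,n,H)$}\label{alg:gd}
\KwIn{Noise scale $t$, initialization $\Theta^{(0)}\in\R^{K\times d}$, step size $\eta$, perturbation size $r$, batch size $n$, number of steps $H$}
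\For{$k=0,\dots,H-1$}{
Let $G_k$ be the gradient at $\Theta^{(k)}$ of the DDPM objective~\eqref{eq:ddpm}, estimated from $n$ fresh samples\;
Draw $\Xi_k\in\R^{K\times d}$ with independent entries uniform on $[-r,r]$\;
$\Theta^{(k+1)}\gets\Theta^{(k)}-\eta(G_k+\Xi_k)$\;
}
\Return $\Theta^{(H)}$
\end{algorithm}

To our knowledge, Theorem~\ref{thm:inf1} is the first global convergence guarantee for this objective and student with $K\ge3$ components. It covers generic centers whenever $K\le d+1$. In Theorem~\ref{thm:inf2}, for large $K$ the training set misses all but an exponentially small fraction of the components, so the trained model generates from components it has never seen.

Both classes were already known to be learnable by the method of moments~\cite{HK13,AGMS12}. What we establish is that the objective and optimizer used for diffusion models also learn them. Our polynomial exponents are large and we have not optimized them. Unequal weights and $K>d+1$ are not covered.

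\subsection{Related work}\label{sec:related}

\paragraph{Theory for diffusion models.} Convergence theorems for diffusion samplers, such as~\cite{CCL23,LLT23}, take an accurate score estimate as given. Our results concern the optimization problem that produces the estimate.

\paragraph{Provable score estimation.} The closest work is~\cite{SCK23}. We use its objective and its softmax student, and we build on its observation that for $K=2$, gradient descent at high noise behaves like power iteration. Zhang, Xu, Zhou, Fazel and Du~\cite{ZXZ25} analyze an overparameterized student when the data is a single Gaussian. Tyurin~\cite{Tyu26} proves global convergence results for a different objective, the reverse Fisher divergence. Gatmiry, Kelner and Lee~\cite{GKL25} and Chen, Kontonis and Shah~\cite{CKS25} learn the scores of more general mixtures by piecewise polynomial regression, in superpolynomial time.

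\paragraph{Learning mixtures of Gaussians.} EM converges globally for two balanced components~\cite{XHM16,DTZ17} but not for three~\cite{JZB16}. Zhou, Xu, Fazel and Du~\cite{ZXFD25} obtain global convergence of gradient EM for well-separated mixtures by using $\Omega(K\log K)$ student components. Local rates for overparameterized students are studied in~\cite{WCF26}. We use exactly $K$ components, and our only separation requirement is the one implied by affine independence. Among moment methods, Hsu and Kakade~\cite{HK13} recover linearly independent centers with arbitrary weights, and our whitening step is adapted from this line of work. For arbitrary centers, Do and Dao~\cite{DD26} recently gave a polynomial-time improper density estimator, following Diakonikolas and Kane~\cite{DK24}. It does not fit the parameters of a mixture.

\paragraph{Nonconvex landscapes.} Katsevich and Bandeira~\cite{KB23} and Fan, Sun, Wang and Wu~\cite{FSWW23} showed that at low signal-to-noise ratio, maximizing the likelihood amounts to matching moments one order at a time. The latter paper uses this to determine the landscape of several orbit recovery models. We apply the same principle to the DDPM objective. For second moments we use the analysis of matrix factorization by Ge, Jin and Zheng~\cite{GJZ17}. That noise lets gradient descent escape strict saddles is known from~\cite{GHJY15,JGN17}. Sums of powers over the orthogonal group also arise in dictionary learning~\cite{ZYL20}. The third-moment problem that we solve in Lemma~\ref{lem:cubic} has an odd objective and an extra linear constraint, and we know of no earlier result on its global landscape.

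\subsection{Technical overview}\label{sec:overview}

For this overview, suppose that the true centers are the vertices of a regular simplex centered at the origin. Let $\Theta$ and $\Theta^*$ be the matrices whose rows are the student centers and the true centers, and let $\alpha=e^{-t}$.

\paragraph{Large noise level: matching moments in order.} For small $\alpha$, the DDPM objective is, up to a constant and cross terms,
\[
\alpha^2\,\|\text{error in mean}\|^2+\alpha^4\,\|\text{error in covariance}\|^2+\tfrac12\alpha^6\,\|\text{error in third moment}\|^2+O(\alpha^8).
\]
The first term is convex and the second is a matrix factorization problem, so every local minimum nearly matches two moments. This already excludes the usual bad optima of EM, in which one student center covers two clusters while two others share a cluster. Such configurations have the wrong covariance.

\paragraph{The remaining rotation.} Two moments match exactly when $\Theta=U\Theta^*$ for an orthogonal matrix $U$ with $U\one=\one$. For $K=2$ such a matrix is a permutation, which explains why power iteration suffices in~\cite{SCK23}. For larger $K$ these matrices form a group of dimension $\binom{K-1}{2}$. On this group, minimizing the third term is the same as maximizing $\sum_{ij}U_{ij}^3$.

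\paragraph{A direction of improvement.} At a critical point that is not a permutation, we pair off the student centers and true centers that almost coincide. Among the rest we take the closest student center and true center, and rotate in the plane that they span. We compute the second derivative along this rotation exactly. It is easily seen to be positive unless the corresponding row or column of $U$ has a large negative entry. We handle that case by combining the first-order condition with the fact that $(U_{ij}^2)$ is doubly stochastic, and hence a contraction.

\paragraph{Extending to general centers.} Whitening by the covariance of the centers turns any simplex into a nearly regular one. Independent Gaussian noise then restores the identity covariance of the components.

\paragraph{Extending to exponentially many components.} For the $\tanh$ student the odd moments vanish. Second moments leave an arbitrary orthogonal matrix undetermined, and fourth moments lead to the easier problem of maximizing $\sum_{ij}U_{ij}^4$.

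\subsection{Preliminaries}\label{sec:prelim}

Throughout, $K\ge2$, and $\|\cdot\|$ is the Euclidean or Frobenius norm. We write $\one\in\R^K$ for the all-ones vector and $P=\Id-\one\one^\top/K$.

\paragraph{Diffusion models.} At noise scale $t>0$, with $\alpha=e^{-t}$, the forward process maps $X_0\sim q$ to $X_t=\alpha X_0+\sqrt{1-\alpha^2}\,Z_t$, where $Z_t\sim\cN(0,\Id)$. Let $q_t$ be the law of $X_t$. The DDPM objective of a student $s_\Theta:\R^d\to\R^d$ is
\begin{equation}\label{eq:ddpm}
L_t(\Theta)=\E\Big\|s_\Theta(X_t)+\frac{Z_t}{\sqrt{1-\alpha^2}}\Big\|^2 .
\end{equation}
It differs from $\E\|s_\Theta(X_t)-\nabla\log q_t(X_t)\|^2$ by a constant that does not depend on the student~\cite{Vin11}.

\paragraph{Mixtures of Gaussians.} The matrices $\Theta,\Theta^*\in\R^{K\times d}$ have rows $\mu_i$ and $\mu_i^*$. The data is $X_0=\mu+Z$, where $Z\sim\cN(0,\Id)$ and $\mu$ is an independent random center. In the \emph{mixture model}, $\mu$ is a uniformly random row of $\Theta^*$, and the student is
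\begin{equation}\label{eq:softmax}
s_\Theta(x)=\sum_{i=1}^Kw_i(x)\,\alpha\mu_i-x,\qquad w_i(x)=\frac{\exp(-\|x-\alpha\mu_i\|^2/2)}{\sum_j\exp(-\|x-\alpha\mu_j\|^2/2)} .
\end{equation}
In the \emph{factorial model}, $\mu=\Theta^{*\top}\omega$ with $\omega$ uniform on $\{\pm1\}^K$, and the student is
\begin{equation}\label{eq:tanh}
s_\Theta(x)=\sum_{i=1}^K\tanh(\alpha\ip{\mu_i}{x})\,\alpha\mu_i-x .
\end{equation}

\begin{lemma}\label{lem:score}
In both models, $q_t$ is the law of $\alpha\mu+Z$. We have $\nabla\log q_t=s_{\Theta^*}$ in the mixture model, and also in the factorial model if the rows of $\Theta^*$ are orthogonal.
\end{lemma}

\noindent See Appendix~\ref{app:score} for the proof. Let $\cP$ be the group of permutation matrices in the mixture model, and of signed permutation matrices in the factorial model. We call the matrices $\Pi\Theta^*$ with $\Pi\in\cP$ the \emph{relabelings} of $\Theta^*$, and measure error by
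\[
\dist(\Theta)=\min_{\Pi\in\cP}\|\Theta-\Pi\Theta^*\| .
\]

\begin{assumption}[Nondegeneracy]\label{asm:nondeg}
We are given $B\ge\max(d,K)$ such that $\|\Theta^*\|\le B$ and the following holds. In the mixture model, the $(K-1)$-th singular value of $P\Theta^*$ is at least $1/B$. In the factorial model, the $K$-th singular value of $\Theta^*$ is at least $1/B$.
\end{assumption}

\noindent Running times count real arithmetic operations, evaluations of elementary functions, and draws of uniform or Gaussian variables.

\section{Warmup: mixtures with nearly equidistant centers}\label{sec:regular}

We begin with the case in which Algorithm~\ref{alg:gd} is run directly on the data. It contains the main ideas, and the general case reduces to it.

\subsection{Result and algorithm}

\begin{theorem}\label{thm:regular}
There are absolute constants $C_0,C$ such that the following holds. Consider the mixture model under Assumption~\ref{asm:nondeg}, and suppose that for some $\lambda>0$,
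\begin{equation}\label{eq:regular}
\|P\Theta^*\Theta^{*\top}P-\lambda^2P\|_{\op}\le K^{-C_0}\lambda^2 .
\end{equation}
Let $t\ge C\log B$ and $\alpha=e^{-t}$.
\begin{enumerate}
\item[(a)] For every $\Theta$ with $\|\Theta\|\le5B^2$,
\[
\nabla^2L_t(\Theta)\succeq-\alpha^9\,\Id\quad\Longrightarrow\quad\dist(\Theta)\le\alpha^{-9}\,\|\nabla L_t(\Theta)\| .
\]
In particular, every critical point in this ball is either a relabeling of $\Theta^*$ or has a direction of negative curvature.
\item[(b)] For every $\epsilon\in(0,1/2)$ there are parameters $\eta,r,n,H$, depending only on $B,t,\epsilon$, with $1/\eta,1/r,n,H\le\poly(e^t,1/\epsilon)$, such that from any $\Theta^{(0)}$ with $\|\Theta^{(0)}\|\le B$, Algorithm~\ref{alg:gd} achieves $\dist(\Theta^{(H)})\le\epsilon$ with probability at least $1-\epsilon$.
\end{enumerate}
\end{theorem}

\paragraph{Algorithm.} We call Algorithm~\ref{alg:gd} once, at $t=C\log B$, for a total cost of $\poly(B,1/\epsilon)$. Condition~\eqref{eq:regular} says that all pairwise distances are close to $\sqrt2\lambda$. It always holds for $K=2$. It also holds with high probability for independent centers $\mu_i^*\sim\cN(0,\frac{\lambda^2}{d}\Id)$ once $d\ge\poly(K)$, because their Gram matrix is then within $O(\lambda^2\sqrt{K/d})$ of $\lambda^2\Id$ in operator norm.

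\subsection{Proof outline of Theorem~\ref{thm:regular}}

The full proofs are in Appendix~\ref{app:regular}. Translating the data and the student together does not change the loss, so in the analysis we assume that the true centers have mean zero.

\paragraph{Part I: The objective at high noise.} Let
\[
m=\frac1K\sum_i\mu_i,\qquad\Sigma=\frac1K\sum_i(\mu_i-m)^{\otimes2},\qquad T=\frac1K\sum_i(\mu_i-m)^{\otimes3},
\]
and let $\Sigma^*,T^*$ be the same quantities for $\Theta^*$. Define the group $\cG=\{U\in O(K):U\one=\one\}$ and the orbit $\cM=\{U\Theta^*:U\in\cG\}$. The excess loss is $\cL(\Theta)=L_t(\Theta)-L_t(\Theta^*)$.

\begin{lemma}[See Lemma~\ref{lem:taylor} for bounds on $\ell_6$ and $\cW$]\label{lem:expand}
In the mixture model with centers of mean zero,
\begin{equation}\label{eq:expand}
\cL=\alpha^2\|m\|^2+\alpha^4\big(\|\Sigma-\Sigma^*\|^2-2m^\top\Sigma m\big)+\alpha^6\ell_6+\alpha^8\cW,
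\end{equation}
where $\ell_6$ does not depend on $\alpha$ and equals $\frac12\|T-T^*\|^2$ on $\cM$.
\end{lemma}

The first two terms force every approximate local minimum to lie near $\cM$. They are also invariant under $\cG$, so along $\cG$ the leading term is $\ell_6$. For a regular simplex, $\ell_6(U\Theta^*)$ is a positive multiple of $K-f_3(U)$, where
\[
f_3(U)=\sum_{i,j}U_{ij}^3 .
\]

\paragraph{Part II: The landscape of the third moment.} Let $\fg$ be the space of skew-symmetric matrices $A$ with $A\one=0$. For $A\in\fg$ and a function $F$ of a matrix with $K$ rows, write $\partial_A^kF(U)=\frac{d^k}{d\theta^k}F(e^{\theta A}U)\big|_{\theta=0}$. The following is our main technical result.

\begin{lemma}\label{lem:cubic}
Let $0<\delta\le1/(8K^2)$ and $0\le\tau\le\delta^2/(25K)$. Suppose that $U\in\cG$ satisfies $|\partial_Af_3(U)|\le\tau$ and $\partial_A^2f_3(U)\le\tau$ for all $A\in\fg$ with $\|A\|=1$. Then $\|U-\Pi\|^2\le2K\delta$ for some permutation matrix $\Pi$.
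\end{lemma}

\noindent Taking $\tau=0$ and $\delta\to0$ shows that all local maxima of $f_3$ on $\cG$ are permutations. The tolerance $\tau$ absorbs the deviation allowed in~\eqref{eq:regular} and the remainder in~\eqref{eq:expand}. Strong concavity of $f_3$ near the permutations then gives part~(a).

\paragraph{Part III: From the landscape to the algorithm.} The expansion also shows that far from the origin the negative gradient points inward, so the iterates stay in the ball where part~(a) applies. The perturbations move the iterates away from points of negative curvature. Some iterate therefore comes close to a relabeling, and local strong convexity keeps all later iterates there. This gives part~(b).

\section{Extensions: general centers and exponentially many components}

\subsection{Mixtures of $K$ Gaussians with affinely independent centers}\label{sec:general}

\begin{theorem}\label{thm:general}
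Consider the mixture model under Assumption~\ref{asm:nondeg}, and let $\epsilon\in(0,1/2)$. Whiten the data as described below, and run Algorithm~\ref{alg:gd} with the student~\eqref{eq:softmax} at a noise scale $t=O(\log B)$, from any initialization of norm at most $B$. For suitable parameters, this uses $\poly(B,1/\epsilon)$ samples and time, and with probability at least $1-\epsilon$ it outputs $\widehat\Theta$ with $\dist(\widehat\Theta)\le\epsilon$.
\end{theorem}

\paragraph{Algorithm modification.} Let $\bar K=K-1$. From a separate batch of samples, compute the sample mean $\widehat m$, and let $\widehat\Sigma$ be the sample covariance minus $\Id$. Let the diagonal matrix $\widehat\Lambda$ and the matrix $V\in\R^{d\times\bar K}$ hold its top $\bar K$ eigenvalues and eigenvectors. Set
\[
W=B^{-2}\widehat\Lambda^{-1/2}V^\top,\qquad W^+=B^2V\widehat\Lambda^{1/2} .
\]
Replace each later sample $X_0$ by
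\begin{equation}\label{eq:whiten}
X_0'=WX_0+(\Id-WW^\top)^{1/2}Z',\qquad Z'\sim\cN(0,\Id_{\bar K}).
\end{equation}
If Algorithm~\ref{alg:gd} returns the centers $\mu_i'\in\R^{\bar K}$, output $\widehat\mu_i=\widehat m+W^+(\mu_i'-W\widehat m)$.

\paragraph{Proof sketch.} The new samples follow the mixture model exactly, with centers $W\mu_i^*$. The covariance of these $K$ points in $\R^{K-1}$ is nearly a multiple of the identity. This is equivalent to~\eqref{eq:regular}, so Theorem~\ref{thm:regular} applies. The details are in Appendix~\ref{app:general}.

The next proposition, proved in Appendix~\ref{app:counter}, shows that the conclusion about the landscape needs both the noise and the whitening.

\begin{proposition}\label{prop:counter}
Consider the mixture model with $K=3$ and $d=2$. In each of the following cases, $L_t$ has a local minimum that is not global.
\begin{enumerate}
\item[(a)] The noise scale $t$ is fixed, and the centers form a sufficiently large equilateral triangle.
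\item[(b)] The centers are $(\pm\sqrt3/2,\,1/6)$ and $(0,-1/3)$, and $t$ is sufficiently large.
\end{enumerate}
\end{proposition}

\subsection{Mixtures of $2^K$ Gaussians, with a $\tanh$ network}

\begin{theorem}\label{thm:factorial}
Consider the factorial model under Assumption~\ref{asm:nondeg}, with the student~\eqref{eq:tanh}.
\begin{enumerate}
\item[(a)] If $\Theta^*\Theta^{*\top}=\lambda^2\Id$, then both conclusions of Theorem~\ref{thm:regular} hold for $t\ge C\log B$.
\item[(b)] For general $\Theta^*$, the conclusion of Theorem~\ref{thm:general} holds, where the whitening step uses $\bar K=K$ and $\widehat m=0$.
\end{enumerate}
\end{theorem}

\paragraph{Proof sketch.} The term of order $\alpha^4$ in the objective matches $\Theta^\top\Theta$ to $\Theta^{*\top}\Theta^*$. On the resulting orbit of $O(K)$, the term of order $\alpha^6$ vanishes, and the term of order $\alpha^8$ is a positive multiple of $K-\sum_{ij}U_{ij}^4$. The rotation used for Lemma~\ref{lem:cubic} again supplies a direction of improvement. The details are in Appendix~\ref{app:factorial}.

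\newpage
\appendix
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\paragraph{Roadmap.} Appendix~\ref{app:score} derives the score functions, and Appendix~\ref{app:prelim} collects notation and two tools used for both models. Appendices~\ref{app:regular}, \ref{app:general} and~\ref{app:factorial} prove Theorems~\ref{thm:regular}, \ref{thm:general} and~\ref{thm:factorial}, respectively. Appendix~\ref{app:additional} contains a scalar inequality, the analysis of noisy gradient descent, and the proof of Proposition~\ref{prop:counter}.

\section{Proofs from Section~\ref{sec:prelim}}\label{app:score}

\begin{proof}[Proof of Lemma~\ref{lem:score}]
The vector $\alpha Z+\sqrt{1-\alpha^2}Z_t$ is standard Gaussian, which gives the first claim. Hence
\[
q_t(x)\propto e^{-\|x\|^2/2}\,\E_\mu\exp\big(\alpha\ip{\mu}{x}-\alpha^2\|\mu\|^2/2\big).
\]
In the mixture model, the logarithmic gradient is~\eqref{eq:softmax} at $\Theta^*$. In the factorial model with orthogonal rows, $\|\mu\|$ is constant, so the expectation is proportional to $\prod_i\cosh(\alpha\ip{\mu_i^*}{x})$. The logarithmic gradient is then~\eqref{eq:tanh} at $\Theta^*$.
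\end{proof}

\section{Additional notation and preliminaries}\label{app:prelim}

We write $x\lesssim y$ if $x\le B^cy$ for an absolute constant $c$. The exponent $c$ never depends on the constant $C$ in the condition $\alpha\le B^{-C}$, and $C$ is chosen last. Thus $x\lesssim\alpha x+y$ implies $x\lesssim y$ for $x,y\ge0$. Entrywise products and powers are denoted by $\circ$.

In the mixture model we translate so that the true centers have mean zero. This does not increase $\|\Theta^*\|$, and it changes $\|\Theta\|$ by at most $B$. All estimates below hold on the ball $\cB=\{\Theta:\|\Theta\|\le6B^2\}$.

In the factorial model we set $\cG=O(K)$ and let $\fg$ be the space of all skew-symmetric matrices. In both models, $\cM=\{U\Theta^*:U\in\cG\}$.

Whenever $s_{\Theta^*}$ is the true score, the excess loss is
\[
\cL(\Theta)=\E\|\mathcal A\|^2,\qquad\mathcal A=s_\Theta(Z+\alpha\mu)-s_{\Theta^*}(Z+\alpha\mu).
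\]
This formula makes sense for all $\alpha\in[-1,1]$. Let $a_k=a_k(\Theta;Z,\mu)$ be the coefficient of $\alpha^k$ in the Taylor expansion of $\mathcal A$ at $\alpha=0$, and let $\ell_k=\sum_{i+j=k}\E\ip{a_i}{a_j}$. Note that $a_0=0$.

\begin{lemma}\label{lem:taylor}
For $k\in\{6,8\}$ we have $\cL=\alpha^2\ell_2+\alpha^4\ell_4+\dots+\alpha^k\ell_k+\alpha^{k+2}\cW$, where the remainder $\cW$ depends on $k$ and $\alpha$. If $F$ is any of $\cL,\ell_2,\dots,\ell_k,\cW$, then on $\cB$, uniformly in $\alpha\in(0,1)$, the function $F$ and its first three derivatives in $\Theta$ have norm $\lesssim1$, and $\|\nabla F(\Theta)\|\lesssim\dist(\Theta)$.
\end{lemma}

\begin{proof}
The arguments of the softmax and of $\tanh$ are polynomials in $(\alpha,\Theta,Z,\mu)$, and both functions have bounded derivatives of every fixed order. So every derivative of $\mathcal A$ in $(\alpha,\Theta)$ of order at most $13$ has norm $\lesssim(1+\|Z\|)^{O(1)}$. We may therefore differentiate under the expectation, and these derivatives of $\cL$ have norm $\lesssim1$.

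The substitution $(\alpha,Z)\mapsto(-\alpha,-Z)$ changes the sign of $\mathcal A$, so $\cL$ is even in $\alpha$. Taylor's theorem with integral remainder gives the expansion and the derivative bounds. At a relabeling of $\Theta^*$, the gradient of $\cL$ vanishes for every $\alpha$. Hence so do the gradients of the $\ell_j$ and of $\cW$, and the last claim follows from the bound on second derivatives.
\end{proof}

\begin{fact}[{\cite[Lemma~6]{GJZ17}}]\label{fact:gjz}
Let $X,Y\in\R^{k\times d}$, and let $\sigma$ be the $k$-th singular value of $Y$. Let $O\in O(k)$ minimize $\|X-OY\|$, and put $\Delta=X-OY$ and $G=X^\top X-Y^\top Y$. Then $\|\Delta^\top\Delta\|^2\le2\|G\|^2$ and $\sigma^2\|\Delta\|^2\le\|G\|^2/(2\sqrt2-2)$.
\end{fact}

\noindent The following consequence is derived as in~\cite{GJZ17}.

\begin{lemma}\label{lem:factor}
In the setting of Fact~\ref{fact:gjz}, let $\sigma>0$ and $g(X)=\|X^\top X-Y^\top Y\|^2$. If $\nabla^2g(X)\succeq-\frac12\sigma^2\Id$, then $\|\Delta\|\le8\|\nabla g(X)\|/\sigma^2$.
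\end{lemma}

\begin{proof}
We have $X^\top\Delta+\Delta^\top X=G+\Delta^\top\Delta$. Hence $\ip{\nabla g}{\Delta}=2\ip{G}{G+\Delta^\top\Delta}$, and
\[
\nabla^2g[\Delta,\Delta]=2\|G+\Delta^\top\Delta\|^2+4\ip{G}{\Delta^\top\Delta}=4\ip{\nabla g}{\Delta}-6\|G\|^2+2\|\Delta^\top\Delta\|^2 .
\]
By Fact~\ref{fact:gjz}, the right side is at most $4\|\nabla g\|\|\Delta\|-\sigma^2\|\Delta\|^2$. The left side is at least $-\frac12\sigma^2\|\Delta\|^2$.
\end{proof}

\section{Learning mixtures with nearly equidistant centers}\label{app:regular}

\subsection{The objective at high noise}

\begin{proof}[Proof of Lemma~\ref{lem:expand}]
Put $y=x-\alpha m$ and $\tilde\mu_i=\mu_i-m$. The weight $w_i(x)$ is proportional to
\[
\exp\Big(\alpha\ip{\tilde\mu_i}{y}-\frac{\alpha^2}2\|\tilde\mu_i\|^2\Big)=1+\alpha\ip{\tilde\mu_i}{y}+\frac{\alpha^2}2\big(\ip{\tilde\mu_i}{y}^2-\|\tilde\mu_i\|^2\big)+O(\alpha^3),
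\]
and the average of this expression over $i$ is $1+O(\alpha^2)$. Therefore
\[
s_\Theta(x)+x=\alpha m+\alpha^2\Sigma y+\tfrac12\alpha^3\,T[yy^\top-\Id]+O(\alpha^4),
\]
where $T[\cdot]$ denotes contraction in two indices. Substitute $y=Z+\alpha(\mu-m)$ and subtract the same expansion for $\Theta^*$. With $\Gamma=\Sigma-\Sigma^*$, this gives
\[
a_1=m,\qquad a_2=\Gamma Z,\qquad a_3=\Gamma\mu-\Sigma m+\tfrac12(T-T^*)[ZZ^\top-\Id].
\]
Since $\E\mu=0$, we get $\ell_2=\|m\|^2$ and $\ell_4=\|\Gamma\|^2-2m^\top\Sigma m$. The quantities $m=\Theta^\top\one/K$ and $\Sigma=\Theta^\top P\Theta/K$ are invariant under $\cG$. So on $\cM$ we have $a_1=a_2=0$, and $\ell_6=\E\|a_3\|^2=\frac12\|T-T^*\|^2$. Now apply Lemma~\ref{lem:taylor} with $k=6$.
\end{proof}

\subsection{The landscape of the third moment}

We need the following inequality about the entries of a unit vector. It is proved in Appendix~\ref{app:scalar}.

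\begin{lemma}\label{lem:scalar}
Let $0<p<1$, and let $y_1,y_2,\ldots\le p$ be finitely many reals with $\sum_ly_l^2=1-p^2$. Let $Y$ equal $y_l$ with probability $y_l^2/(1-p^2)$, and put $g=p-\E Y$ and $v=\operatorname{Var}Y$. If $v>g-pg^2$, then $p>2/3$ and $g>2/3$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:cubic}]
Write $h=1/K$.

\medskip\noindent\emph{Step 1: choosing an entry.} Call an entry of $U$ \emph{large} if it exceeds $1-\delta$. All other entries in the row and column of a large entry have magnitude at most $\sqrt{2\delta}\le h/2$. If every row has a large entry, these entries form a permutation $\Pi$, and $\|U-\Pi\|^2=2K-2\ip{U}{\Pi}\le2K\delta$.

Suppose instead that some row has none. Delete the rows and columns of all large entries, and let $p=U_{ij}$ be the greatest remaining entry. A remaining row of $U$ sums to $1$, so it has an entry that is at least $h$, and this entry is not in a deleted column. Thus $h\le p\le1-\delta$, and $p$ is the greatest entry in row $i$ and in column $j$ of $U$. Put $\sigma^2=1-p^2\ge\delta$. We will derive a contradiction.

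\medskip\noindent\emph{Step 2: the first-order condition.} Let $M=U^{\circ2}U^\top$. The matrix $U^{\circ2}$ is doubly stochastic, so $\|M\|_{\op}\le1$ and $M\one=M^\top\one=\one$. For $A\in\fg$,
\begin{equation}\label{eq:derivs}
\tfrac13\partial_Af_3=\ip{M}{A},\qquad\tfrac13\partial_A^2f_3=2\sum_{k,l}U_{kl}(AU)_{kl}^2+\ip{M}{A^2}.
\end{equation}
Since $M-M^\top\in\fg$, the first formula and the hypothesis give $\|M-M^\top\|\le\tau$.

\medskip\noindent\emph{Step 3: an exact formula for one rotation.} Let $a=e_i$, $b=Ue_j$ and $u=U^\top e_i$, so that $\ip ab=p$. We have $Mb=b^{\circ2}$ and $M^\top a=Uu^{\circ2}$. Define
\[
\xi=M^\top a-pa=U(u^{\circ2}-pu),\qquad\zeta=Mb-pb=b^{\circ2}-pb .
\]
Let $(g_1,v_1)$ be the quantities of Lemma~\ref{lem:scalar} for the entries of row $i$ other than $U_{ij}$. Define $(g_2,v_2)$ in the same way for column $j$, and put $g=(g_1+g_2)/2$. Directly from the definitions,
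\begin{equation}\label{eq:ips}
\begin{aligned}
\ip b\xi&=0,&\ip a\xi&=-\sigma^2g_1,&\|\xi\|^2&=\sigma^2(g_1^2+v_1),&\ip\one\xi&=1-p,\\
\ip a\zeta&=0,&\ip b\zeta&=-\sigma^2g_2,&\|\zeta\|^2&=\sigma^2(g_2^2+v_2),&\ip\one\zeta&=1-p.
\end{aligned}
\end{equation}
Each of $a,b,u,e_j$ has coordinate sum $1$. A bar will denote subtraction of $h\one$ from such a vector. Take
\[
A=\bar a\bar b^\top-\bar b\bar a^\top\in\fg,\qquad\text{so that}\quad\|A\|^2\le2\quad\text{and}\quad AU=\bar a\bar e_j^\top-\bar b\bar u^\top .
\]
Then $\sum_{k,l}U_{kl}(AU)_{kl}^2=I_1-2I_2+I_3$, where
\begin{align*}
I_1&=\ip{\bar a^{\circ2}}{U\bar e_j^{\circ2}}=\big\langle(1-2h)a+h^2\one,\ (1-2h)b+h^2\one\big\rangle,\\
I_2&=\ip{\bar a\circ\bar b}{U(\bar e_j\circ\bar u)}=\big\langle(p-h)a-hb+h^2\one,\ (p-h)b-ha+h^2\one\big\rangle,\\
I_3&=\ip{\bar b^{\circ2}}{U\bar u^{\circ2}}=\big\langle\zeta+(p-2h)b+h^2\one,\ \xi+(p-2h)a+h^2\one\big\rangle .
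\end{align*}
With $c=4h^2p+2h^2-3h^3$, these evaluate to
\[
I_1=p-4hp+c,\qquad I_2=p^3-2hp^2-2hp+c,\qquad I_3=\ip\xi\zeta+p^3-4hp^2+c .
\]
Hence $I_1-2I_2+I_3=p\sigma^2+\ip\xi\zeta$. Next,
\[
A^2=(p-h)(\bar a\bar b^\top+\bar b\bar a^\top)-(1-h)(\bar a\bar a^\top+\bar b\bar b^\top).
\]
We have $\bar a^\top M\bar b=p^2-h$, and by Step~2, $\bar b^\top M\bar a$ is within $\tau$ of this value. Also $\bar a^\top M\bar a=p-h-\sigma^2g_1$ and $\bar b^\top M\bar b=p-h-\sigma^2g_2$. So $\ip M{A^2}\ge-2(p-h)\sigma^2+2(1-h)\sigma^2g-\tau$. Substituting into~\eqref{eq:derivs} gives
\begin{equation}\label{eq:S}
\tfrac13\partial_A^2f_3\ge2\sigma^2S-\tau,\qquad\text{where}\quad S=h(1-g)+g+\frac{\ip\xi\zeta}{\sigma^2}.
\end{equation}

\medskip\noindent\emph{Step 4: two lower bounds on $S$.} By~\eqref{eq:ips}, the projections of $\xi$ and $\zeta$ onto the span of $a$ and $b$ are $-g_1(a-pb)$ and $-g_2(b-pa)$. They have squared norms $\sigma^2g_1^2$ and $\sigma^2g_2^2$, and inner product $-p\sigma^2g_1g_2$. The orthogonal parts have squared norms $\sigma^2v_1$ and $\sigma^2v_2$. Thus $\ip\xi\zeta/\sigma^2\ge-pg_1g_2-\sqrt{v_1v_2}$, and by the AM--GM inequality,
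\begin{equation}\label{eq:boundI}
S\ge h(1-g)+\frac12\sum_{k=1}^2\big(g_k-pg_k^2-v_k\big).
\end{equation}

For the second bound let $w=a-b$. Then $\|w\|^2=2(1-p)$ and $\ip w{\xi-\zeta}=-2\sigma^2g$. By Step~2, the vector
\[
\xi-\zeta+pw=Mw+(M^\top-M)a
\]
has norm at most $\|w\|+\tau$. Taking its inner product with $w$, and then its squared norm, yields
\[
g\le1+\tau/\sigma^2,\qquad\|\xi-\zeta\|^2\le\sigma^2\big(2(1-p)+4pg\big)+5\tau .
\]
Projecting $\xi+\zeta$ onto the span of $a$ and $b$ yields
\[
\|\xi+\zeta\|^2\ge\sigma^2(g_1^2+g_2^2-2pg_1g_2)=\sigma^2\big(2(1-p)g^2+2(1+p)(g_1-g)^2\big).
\]
Since $4\ip\xi\zeta=\|\xi+\zeta\|^2-\|\xi-\zeta\|^2$ and $h\le1/2$, we conclude that
\begin{equation}\label{eq:boundII}
S\ge(1-p)\Big(g+\frac{g^2}2-\frac12\Big)+\frac{1+p}2(g_1-g)^2-\frac{2\tau}{\sigma^2}.
\end{equation}
Note that $(g_1-g)^2=(g_2-g)^2$.

\medskip\noindent\emph{Step 5: conclusion.} There are three cases.
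\begin{itemize}
\item If $g\ge1/2$, then~\eqref{eq:boundII} gives $S\ge(1-p)/8-2\tau/\sigma^2$.
\item If $g<1/2$ and $v_k\le g_k-pg_k^2$ for both $k$, then~\eqref{eq:boundI} gives $S\ge h/2$.
\item Otherwise $g<1/2$, and Lemma~\ref{lem:scalar} gives $p>2/3$ and $g_k>2/3$ for some $k$. Then $1+p\ge5(1-p)$, and
\[
g+\frac{g^2}2-\frac12+\frac52\Big(\frac23-g\Big)^2=3g^2-\frac73g+\frac{11}{18}\ge\frac{17}{108}>\frac18 .
\]
So~\eqref{eq:boundII} again gives $S\ge(1-p)/8-2\tau/\sigma^2$.
\end{itemize}
In every case $S\ge\delta/8-2\tau/\sigma^2$. By~\eqref{eq:S}, $\frac13\partial_A^2f_3\ge\delta^2/4-5\tau>\tau$. This contradicts $\partial_A^2f_3\le\tau\|A\|^2\le2\tau$.
\end{proof}

We next convert Lemma~\ref{lem:cubic} into an error bound that is stable under perturbation.

\begin{lemma}\label{lem:orbit}
Let $C_1\ge1$, $\delta=K^{-2C_1-1}/8$ and $\tau=\delta^2/(25K)$. Let $\Phi:\cG\to\R$ be smooth and minimized at every element of $\cP$. Suppose that for all unit $A\in\fg$, everywhere on $\cG$,
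\begin{equation}\label{eq:close}
|\partial_A(\Phi+f_3)|\le\tau/2,\qquad|\partial_A^2(\Phi+f_3)|\le\tau/2,\qquad|\partial_A^3\Phi|\le K^{C_1}.
\end{equation}
If $|\partial_A\Phi(U)|\le\beta\le\tau/2$ and $\partial_A^2\Phi(U)\ge-\tau/2$ for all unit $A\in\fg$, then $\|U-\Pi\|\le\beta$ for some $\Pi\in\cP$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:cubic} gives $\Pi$ with $\|U-\Pi\|\le K^{-C_1}/2$. Assume $U\ne\Pi$. Taking the principal logarithm of $U\Pi^\top$, write $U=e^{\theta_0A}\Pi$ with $A\in\fg$ of unit norm and
\[
\|U-\Pi\|\le\theta_0\le\tfrac\pi2\|U-\Pi\|\le K^{-C_1}.
\]
By~\eqref{eq:derivs}, $\partial_A^2f_3(\Pi)=3\tr A^2=-3$. So $\varphi(\theta)=\Phi(e^{\theta A}\Pi)$ satisfies $\varphi'(0)=0$, and $\varphi''\ge3-\tau/2-1\ge1$ on $[0,\theta_0]$. Hence $\theta_0\le\varphi'(\theta_0)\le\beta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:regular}(a)}\label{app:parta}

Fix $\Theta\in\cB$ with $\nabla^2\cL(\Theta)\succeq-\alpha^9\Id$. Put $\gamma=\|\nabla\cL(\Theta)\|$ and $D=\dist(\Theta)$. Since $D\le7B^2$, there is nothing to prove unless $\gamma\lesssim\alpha^9$, which we now assume. We use the coordinates $m$ and $X=P\Theta$, so that $\Theta=\one m^\top+X$ and $\Sigma=X^\top X/K$. By Lemma~\ref{lem:taylor}, the last two terms of~\eqref{eq:expand} have gradient of norm $\lesssim\alpha^6D$ and Hessian of norm $\lesssim\alpha^6$.

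\medskip\noindent\emph{The mean.} Differentiating~\eqref{eq:expand} in $m$ gives $\|2\alpha^2m-4\alpha^4\Sigma m\|\lesssim\gamma+\alpha^6D$. Hence
\[
\|m\|\lesssim\alpha^{-2}\gamma+\alpha^4D\lesssim\alpha^4 .
\]

\medskip\noindent\emph{The covariance.} Let $g(X)=\|X^\top X-\Theta^{*\top}\Theta^*\|^2=K^2\|\Sigma-\Sigma^*\|^2$. Differentiating~\eqref{eq:expand} in $X$ and using the bound on $m$ gives
\[
\|\nabla g(X)\|\lesssim\alpha^{-4}\gamma+\alpha^2D,\qquad-\lambda_{\min}(\nabla^2g(X))\lesssim\alpha^2 .
\]
The columns of $X$ and $\Theta^*$ lie in $\one^\perp$. Identifying $\one^\perp$ with $\R^{K-1}$ identifies $\cG$ with $O(K-1)$. Lemma~\ref{lem:factor} applies with $\sigma\ge1/B$, and gives $U\in\cG$ such that
\begin{equation}\label{eq:nearorbit}
\|\Theta-U\Theta^*\|\lesssim\alpha^{-4}\gamma+\alpha^2D .
\end{equation}

\medskip\noindent\emph{The rotation.} Let $A\in\fg$ have unit norm. We have $\partial_A\cL=\ip{\nabla\cL}{A\Theta}$ and $\partial_A^2\cL=\nabla^2\cL[A\Theta,A\Theta]+\ip{\nabla\cL}{A^2\Theta}$. Therefore
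\begin{equation}\label{eq:along}
|\partial_A\cL(\Theta)|\lesssim\gamma,\qquad-\partial_A^2\cL(\Theta)\lesssim\alpha^9 .
\end{equation}
The first two terms of~\eqref{eq:expand} are invariant under $\cG$. Hence $|\partial_A\ell_6(\Theta)|\lesssim\alpha^{-6}\gamma+\alpha^2D$ and $-\partial_A^2\ell_6(\Theta)\lesssim\alpha^2$. The functions $\partial_A\ell_6$ and $\partial_A^2\ell_6$ have Lipschitz constants $\lesssim1$ on $\cB$, so~\eqref{eq:nearorbit} gives
\begin{equation}\label{eq:onorbit}
|\partial_A\ell_6(U\Theta^*)|\lesssim\alpha^{-6}\gamma+\alpha^2D\lesssim\alpha^2,\qquad-\partial_A^2\ell_6(U\Theta^*)\lesssim\alpha^2 .
\end{equation}
Let $G=\Theta^*\Theta^{*\top}/\lambda^2$. Assumption~\ref{asm:nondeg} and~\eqref{eq:regular} imply $1/(2B)\le\lambda\le2B$. Expanding the squared norm in Lemma~\ref{lem:expand} shows that $\ell_6(U\Theta^*)=\lambda^6K^{-2}\Phi(U)$, where
\[
\Phi(U)=\frac12\sum_{i,j}(UGU^\top)_{ij}^3-\sum_{i,j}(UG)_{ij}^3+\frac12\sum_{i,j}G_{ij}^3 .
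\]
This function is nonnegative and vanishes on $\cP$.

If $G=P$, then $UGU^\top=P$ and $UG=U-\one\one^\top/K$. Since $\sum_{ij}U_{ij}^2=\sum_{ij}U_{ij}=K$, the function $\Phi+f_3$ is then constant. In general $\|G-P\|_{\op}\le K^{-C_0}$, so the first two derivatives in~\eqref{eq:close} are $O(K^{2-C_0})$ and the third is $O(K^2)$. Choosing first $C_1$ and then $C_0$ large enough, we obtain~\eqref{eq:close}.

By~\eqref{eq:onorbit} and Lemma~\ref{lem:orbit}, $\|U-\Pi\|\lesssim\alpha^{-6}\gamma+\alpha^2D$ for some $\Pi\in\cP$. Together with~\eqref{eq:nearorbit}, this gives $D\lesssim\alpha^{-6}\gamma+\alpha^2D$. Therefore $D\lesssim\alpha^{-6}\gamma$, and so $D\le\alpha^{-9}\gamma$.\qed

\subsection{Proof of Theorem~\ref{thm:regular}(b)}\label{app:partb}

We use the following variant of the results of~\cite{GHJY15,JGN17}. It allows biased gradients and needs assumptions only on a ball. A proof is given in Appendix~\ref{app:gd}.

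\begin{lemma}\label{lem:gd}
There is an absolute constant $C_2$ such that the following holds. Let $f\ge0$ be smooth on the ball $\|x\|\le R$ in $\R^N$, where $R\ge4$. Let $\Lambda\ge\max(R,N)$ bound $f$ and the norms of its first three derivatives on this ball. Let $\mathcal X$ be a finite set of zeros of $f$ of norm at most $R/2$, and let $0<\kappa\le1$. Suppose that on the ball:
\begin{enumerate}
\item[(i)] $\ip{\nabla f(x)}{x}\ge\kappa$ whenever $\|x\|\ge R/2$;
\item[(ii)] $x$ is within distance $\|\nabla f(x)\|/\kappa$ of $\mathcal X$ whenever $\nabla^2f(x)\succeq-\kappa\,\Id$.
\end{enumerate}
For $\epsilon\in(0,1/2)$, set $\eta=\kappa/(4\Lambda^2)$, $r=(\epsilon\kappa/\Lambda)^{C_2}$ and $H=\lceil r^{-3}\rceil$. Let $\|x_0\|\le R$ and
\[
x_{k+1}=x_k-\eta\big(\nabla f(x_k)+e_k+\xi_k\big),
\]
where $\|e_k\|\le r^2$, and $\xi_k$ is uniform on $[-r,r]^N$ and independent of the past. Then with probability at least $1-\epsilon$, the point $x_H$ is within distance $\epsilon$ of $\mathcal X$.
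\end{lemma}

Apply the lemma with $f=\cL$, $R=4B^2$, $\kappa=\alpha^9$, $\Lambda=B^{O(1)}$ and accuracy $\epsilon/2$. Let $\mathcal X$ be the set of relabelings. After translation the initialization has norm at most $2B$. Condition~(ii) was proved in Appendix~\ref{app:parta}.

For condition~(i), let $2B^2\le\|\Theta\|\le4B^2$. By~\eqref{eq:expand} and homogeneity,
\begin{align*}
\ip{\nabla\cL}{\Theta}&\ge2\alpha^2\|m\|^2+\alpha^4\big(4\ip{\Sigma-\Sigma^*}{\Sigma}-8m^\top\Sigma m\big)-\alpha^5\\
&\ge\alpha^2\|m\|^2+4\alpha^4\|\Sigma\|\big(\|\Sigma\|-B^2\big)-\alpha^5 .
\end{align*}
If $\|m\|\ge1$, this is at least $\alpha^2-\alpha^4B^4-\alpha^5\ge\alpha^4$. Otherwise, $\|\Theta\|^2=K(\|m\|^2+\tr\Sigma)$ gives $\tr\Sigma\ge3B^3$. Then $\|\Sigma\|\ge\tr\Sigma/\sqrt K\ge B^2+1$, and the expression is again at least $\alpha^4$.

It remains to bound the sampling errors $e_k=G_k-\nabla\cL(\Theta^{(k)})$. On $\cB$, the gradient computed from one sample has norm $\lesssim(1+\|X_0\|+\|Z_t\|)^2$, so its second moment is $\lesssim1$. Consider a modified run in which any $e_k$ of norm greater than $r^2$ is replaced by zero. Lemma~\ref{lem:gd} applies to this run, and its proof shows that the run stays in the ball. By Chebyshev's inequality and a union bound, a batch size $n=B^{O(1)}H/(r^4\epsilon)$ makes all sampling errors at most $r^2/2$ with probability at least $1-\epsilon/2$. On this event the two runs agree, which proves part~(b).

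The same argument works if the mean of $G_k$ differs from $\nabla\cL(\Theta^{(k)})$ by at most $r^2/2$. We will use this in Appendix~\ref{app:factorial}.\qed

\section{Learning mixtures with affinely independent centers}\label{app:general}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $m^*$ and $\Sigma^*$ be the mean and covariance of the random center $\mu$. The covariance of the data is $\Id+\Sigma^*$. By Assumption~\ref{asm:nondeg}, $\Sigma^*$ has rank $\bar K$, and its nonzero eigenvalues lie in $[B^{-3},B^2]$.

Let $\rho=(\epsilon/B)^{c}$ for a sufficiently large constant $c$. By Chebyshev's inequality, $\poly(B,1/\epsilon)$ samples ensure $\|\widehat m-m^*\|\le\rho$ and $\|\widehat\Sigma-\Sigma^*\|_{\op}\le\rho$ with probability at least $1-\epsilon/2$. Condition on this event. By Weyl's inequality, the diagonal entries of $\widehat\Lambda$ lie in $[B^{-3}/2,\,2B^2]$, and the other eigenvalues of $\widehat\Sigma$ have magnitude at most $\rho$. Therefore $\|W\|_{\op}\le1$, $\|W^+\|_{\op}\le2B^3$, and
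\begin{equation}\label{eq:white}
\|B^4W\Sigma^*W^\top-\Id\|_{\op}\le2B^3\rho,\qquad\|(\Id-VV^\top)\Sigma^*(\Id-VV^\top)\|_{\op}\le2\rho .
\end{equation}
In particular~\eqref{eq:whiten} is well defined, and $X_0'$ follows the mixture model with parameter $\Theta^*W^\top$.

The matrix $Y=P\Theta^*W^\top\in\R^{K\times(K-1)}$ satisfies $Y^\top Y=KW\Sigma^*W^\top$. By~\eqref{eq:white} its column space is $\one^\perp$, and $\|YY^\top-\lambda^2P\|_{\op}\le2B^3\rho\lambda^2$ with $\lambda=\sqrt K/B^2$. So the whitened model satisfies the hypotheses of Theorem~\ref{thm:regular}, with $B^2$ in place of $B$.

Apply that theorem with accuracy $\epsilon/(4B^3)$. With probability at least $1-\epsilon/2$, the output $\Theta'$ satisfies $\|\Theta'-\Theta^*W^\top\|\le\epsilon/(4B^3)$ after relabeling. Since $W^+W=VV^\top$,
\[
\widehat\mu_i-\mu_i^*=W^+(\mu_i'-W\mu_i^*)+(\Id-VV^\top)(\widehat m-\mu_i^*).
\]
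Over all $i$, the first terms have total Frobenius norm at most $\epsilon/2$. We have $(\mu_i^*-m^*)(\mu_i^*-m^*)^\top\preceq K\Sigma^*$, so by~\eqref{eq:white} each second term has norm at most $\rho+\sqrt{2K\rho}\le\epsilon/(2K)$. Hence $\dist(\widehat\Theta)\le\epsilon$.
\end{proof}

\section{Learning mixtures of $2^K$ Gaussians}\label{app:factorial}

In this appendix $\cG=O(K)$, and $\cP$ is the group of signed permutations.

\subsection{The landscape of the fourth moment}

Let $f_4(U)=\sum_{ij}U_{ij}^4$. This is the objective studied in~\cite{ZYL20}. We include a short proof of the property we need, and make no claim of priority for it.

\begin{lemma}\label{lem:quartic}
Lemmas~\ref{lem:cubic} and~\ref{lem:orbit} hold on $O(K)$ with $f_4$ in place of $f_3$, and signed permutations in place of permutations.
\end{lemma}

\begin{proof}
Follow Step~1 of the proof of Lemma~\ref{lem:cubic}, comparing entries by magnitude. Every row has an entry of magnitude at least $K^{-1/2}$. So either the conclusion holds, or there is an entry $p=U_{ij}$ that has the greatest magnitude in its row and column, with $p^2\ge1/K$ and $\sigma^2=1-p^2\ge\delta$.

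Let $M=U^{\circ3}U^\top$. Then $\frac14\partial_Af_4=\ip MA$, which gives $\|M-M^\top\|\le\tau$, and
\[
\tfrac14\partial_A^2f_4=3\sum_{k,l}U_{kl}^2(AU)_{kl}^2+\ip M{A^2}.
\]
Take $A=ab^\top-ba^\top$ with $a=e_i$ and $b=Ue_j$. Let $z$ be the sum of the fourth powers of the other entries in row $i$ and column $j$, so that $z\le2p^2\sigma^2$. The matrix $AU$ has entry $\sigma^2$ at $(i,j)$, and agrees with $-pU$ on the rest of row $i$ and column $j$. So the sum above is at least $p^2\sigma^4+p^2z$.

Next, $A^2=p(ab^\top+ba^\top)-aa^\top-bb^\top$. We have $a^\top Mb=p^3$ and $a^\top Ma+b^\top Mb=2p^4+z$, so $\ip M{A^2}\ge-z-\tau$. Since $1-3p^2\le\sigma^2$,
\[
\tfrac14\partial_A^2f_4\ge3p^2\sigma^4-(1-3p^2)z-\tau\ge p^2\sigma^4-\tau\ge\delta^2/K-\tau>\tau .
\]
This contradicts $\partial_A^2f_4\le2\tau$, and proves the analogue of Lemma~\ref{lem:cubic}. The proof of Lemma~\ref{lem:orbit} carries over, because $\partial_A^2f_4(\Pi)=-4$ for $\Pi\in\cP$ and unit $A$.
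\end{proof}

\subsection{Proof of Theorem~\ref{thm:factorial}}

\emph{The expansion.} Suppose first that $\Theta^*\Theta^{*\top}=\lambda^2\Id$, so that $s_{\Theta^*}$ is the true score. Put
\[
\Gamma=\Theta^\top\Theta-\Theta^{*\top}\Theta^*,\qquad Q=\sum_i\mu_i^{\otimes4}-\sum_i(\mu_i^*)^{\otimes4},\qquad\Gamma'=Q[\Id].
\]
From $\tanh z=z-z^3/3+O(z^5)$ we obtain
\[
a_1=0,\qquad a_2=\Gamma Z,\qquad a_3=\Gamma\mu,\qquad a_4=-\tfrac13Q[Z^{\otimes3}]=-\Gamma'Z-\tfrac13Q[\mathrm{He}_3(Z)].
\]
Here $\mathrm{He}_3$ is the third Hermite tensor. It is orthogonal to linear functions, and $\E\|Q[\mathrm{He}_3(Z)]\|^2=6\|Q\|^2$. Lemma~\ref{lem:taylor} with $k=8$ gives
\begin{equation}\label{eq:expand4}
\cL=\alpha^4\|\Gamma\|^2+\alpha^6\ell_6+\alpha^8\ell_8+\alpha^{10}\cW,\qquad\ell_6=\E\|\Gamma\mu\|^2-2\ip{\Gamma}{\Gamma'} .
\end{equation}
On $\cM$ every row has norm $\lambda$, so $\Gamma'=\lambda^2\Gamma=0$. Thus both $\ell_6$ and $\nabla\ell_6$ vanish on $\cM$, and
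\[
\ell_8(U\Theta^*)=\E\|a_4\|^2=\tfrac23\|Q\|^2=\tfrac43\lambda^8\big(K-f_4(U)\big).
\]

\medskip\noindent\emph{The landscape.} Let $\Theta\in\cB$ satisfy $\nabla^2\cL(\Theta)\succeq-\alpha^9\Id$. Define $\gamma$ and $D$ as in Appendix~\ref{app:parta}, and again assume $\gamma\lesssim\alpha^9$. Let $U\Theta^*$ be a point of $\cM$ nearest to $\Theta$, at distance $\Delta$. Then $\|\nabla\ell_6(\Theta)\|\lesssim\Delta$.

By~\eqref{eq:expand4}, the function $g=\|\Gamma\|^2$ satisfies $\|\nabla g\|\lesssim\alpha^{-4}\gamma+\alpha^2\Delta+\alpha^4D$ and $-\lambda_{\min}(\nabla^2g)\lesssim\alpha^2$. Lemma~\ref{lem:factor} gives
\[
\Delta\lesssim\alpha^{-4}\gamma+\alpha^4D .
\]
Let $A\in\fg$ have unit norm. The function $g$ is invariant under $\cG$. The functions $\partial_A\ell_6$ and $\partial_A^2\ell_6$ vanish on $\cM$, so at $\Theta$ they have magnitude $\lesssim\Delta$. Divide~\eqref{eq:along} by $\alpha^8$ and move from $\Theta$ to $U\Theta^*$. This gives
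\[
|\partial_A\ell_8(U\Theta^*)|\lesssim\alpha^{-8}\gamma+\alpha^{-2}\Delta+\alpha^2D\lesssim\alpha^{-8}\gamma+\alpha^2D\lesssim\alpha,\qquad-\partial_A^2\ell_8(U\Theta^*)\lesssim\alpha .
\]
Lemma~\ref{lem:quartic}, applied with $\Phi=K-f_4$, gives $\|U-\Pi\|\lesssim\alpha^{-8}\gamma+\alpha^2D$ for some $\Pi\in\cP$. Hence $D\lesssim\alpha^{-8}\gamma+\alpha^2D$, and so $D\le\alpha^{-9}\gamma$.

\medskip\noindent\emph{The algorithm.} If $2B^2\le\|\Theta\|\le4B^2$, then $\|\Theta^\top\Theta\|\ge\|\Theta\|^2/\sqrt K\ge B^2+1$. So
\[
\ip{\nabla\cL}{\Theta}\ge4\alpha^4\ip{\Gamma}{\Theta^\top\Theta}-\alpha^5\ge\alpha^4 .
\]
The rest of Appendix~\ref{app:partb} applies without change. This proves part~(a).

\medskip\noindent\emph{Whitening.} For part~(b), the random center has mean zero and covariance $\Sigma^*=\Theta^{*\top}\Theta^*$, of rank $K$. The bounds~\eqref{eq:white} hold as before. The whitened data follows the factorial model with the $K\times K$ parameter $\Theta^*W^\top$. By~\eqref{eq:white} and the polar decomposition, there is a matrix $\Theta''$ with $\Theta''\Theta''^\top=B^{-4}\Id$ and $\|\Theta''-\Theta^*W^\top\|\lesssim\rho$. Part~(a) applies to $\Theta''$, with $B^2$ in place of $B$.

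Couple the models with parameters $\Theta^*W^\top$ and $\Theta''$ by using the same signs and the same Gaussian noise. The derivative of the one-sample gradient with respect to the sample has norm $\lesssim(1+\|X_0'\|+\|Z_t\|)^2$. So the expected gradients of the two models differ by $\lesssim\rho$, uniformly on the ball in which the iterates move.

Run Algorithm~\ref{alg:gd} with the parameters from part~(a) for accuracy $\epsilon/(8B^3)$. The value of $r$ depends only on $B$ and $\epsilon$, so we can choose $\rho=(\epsilon/B)^c$ small enough that this bias is at most $r^2/2$. By the last remark of Appendix~\ref{app:partb}, with probability at least $1-\epsilon/2$ the output is within $\epsilon/(8B^3)$ of a relabeling of $\Theta''$. It is then within $\epsilon/(4B^3)$ of a relabeling of $\Theta^*W^\top$. The final calculation of Appendix~\ref{app:general}, with $\widehat m=m^*=0$, completes the proof.\qed

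\section{Additional proofs}\label{app:additional}

\subsection{Proof of Lemma~\ref{lem:scalar}}\label{app:scalar}

Write $\sigma^2=1-p^2$. Let $y_+=\max(0,\max_ly_l)$ and $y_-=\max(0,-\min_ly_l)$, so that $y_+^2+y_-^2\le\sigma^2$. Assume that $v>g-pg^2$.

The variable $p-Y$ lies in $[0,\,p+y_-]$ and has mean $g$. Therefore
\[
(p+y_-)\,g\ge\E(p-Y)^2=v+g^2>g+(1-p)g^2 .
\]
It follows that $g>0$ and $p+y_->1+(1-p)g$, that is, $y_->(1-p)(1+g)$. The value $-y_-$ has probability at least $y_-^2/\sigma^2$, so $\sigma^2g\ge y_-^2(p+y_-)$. Combining these inequalities gives
\begin{equation}\label{eq:F1}
(1+p)\,g>(1-p)(1+g)^2\big(1+(1-p)g\big).
\end{equation}
If $p\le2/3$, then~\eqref{eq:F1} implies $15g>(1+g)^2(3+g)$, that is, $g^3+5g^2-8g+3<0$. But the minimum of this cubic on $[0,\infty)$ is $5/27$, attained at $g=2/3$. Hence $p>2/3$.

Now suppose that $g\le2/3$, so that $\bar y=\E Y=p-g$ is positive. From $\E(y_+-Y)(Y+y_-)\ge0$ we get
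\[
\E Y^2\le y_+y_-+\bar y(y_+-y_-)\le\frac{\sigma^2-(y_+-y_-)^2}2+\bar y(y_+-y_-)\le\frac{\sigma^2+\bar y^2}2 .
\]
So $v\le(\sigma^2-\bar y^2)/2$. Also $g-pg^2=p(\sigma^2-\bar y^2)+(2p^2-1)\bar y$. The assumption therefore gives
\begin{equation}\label{eq:F2}
\big(p-\tfrac12\big)(\sigma^2-\bar y^2)<(1-2p^2)\,\bar y .
\end{equation}
The left side is nonnegative, so $p<1/\sqrt2<5/7$. Then~\eqref{eq:F1} gives $6g>(1+g)^2$, so $g>2-\sqrt3$ and $\bar y<1/\sqrt2-2+\sqrt3<4/9$. The left side of~\eqref{eq:F2} is now greater than $\frac16\big(\frac12-\frac{16}{81}\big)=\frac{49}{972}$. The right side is less than $\frac19\cdot\frac49=\frac{48}{972}$. This contradiction shows that $g>2/3$.\qed

\subsection{Proof of Lemma~\ref{lem:gd}}\label{app:gd}

Let $\nu=2\sqrt Nr$, which bounds $\|e_k+\xi_k\|$. Put $\varrho=r^{2/3}$ and $J=\lceil4\log(1/r)/(\eta\kappa)\rceil$. We will repeatedly use that a fixed positive power of $r$, multiplied by a fixed polynomial in $\Lambda/\kappa$ and $\log(1/r)$, is as small as needed once $C_2$ is large.

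\medskip\noindent\emph{The iterates stay in the ball.} Each step has length at most $2\eta\Lambda\le1$, so $\|x_k\|\le R/2$ implies $\|x_{k+1}\|\le R$. If $\|x_k\|\ge R/2$, condition~(i) gives
\[
\|x_{k+1}\|^2\le\|x_k\|^2-2\eta(\kappa-\nu R)+4\eta^2\Lambda^2\le\|x_k\|^2 .
\]

\medskip\noindent\emph{Most gradients are small.} Since $\eta\Lambda\le1$, we have $f(x_{k+1})\le f(x_k)-\frac\eta2\|\nabla f(x_k)\|^2+\frac\eta2\nu^2$. Summing gives
\[
\sum_{k<H}\|\nabla f(x_k)\|^2\le2\Lambda/\eta+H\nu^2\le2H\nu^2 .
\]
Divide the run into $J'=\lfloor H/J\rfloor$ consecutive windows of $J$ steps. Call a window \emph{quiet} if $\|\nabla f(x_k)\|\le\varrho$ at each of its steps. At most $2H\nu^2/\varrho^2=8NHr^{2/3}\le J'/4$ windows are not quiet.

\medskip\noindent\emph{Negative curvature makes a window unlikely to be quiet.} Condition on the past at the start of a window, and renumber its iterates as $x_0,\dots,x_J$. Suppose that $\nabla^2f(x_0)$ has a unit eigenvector $v$ with eigenvalue $-\omega<-\kappa$. Let
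\[
y_k=\ip v{\nabla f(x_0)}-\omega\ip v{x_k-x_0}.
\]
If the window is quiet, then $\|x_k-x_0\|\le2J\varrho$ for all $k\le J$. Hence $|y_J|\le1$, and $y_k$ is within $\chi=4\Lambda J^2\varrho^2$ of $\ip v{\nabla f(x_k)}$. It follows that
\[
y_{k+1}=(1+\eta\omega)y_k+\eta\omega\big(\ip v{\xi_k}+\chi_k\big),\qquad|\chi_k|\le\chi+r^2\le2\chi .
\]
Put $c_k=\eta\omega(1+\eta\omega)^{-k-1}$. These coefficients sum to at most $1$, and $c_0\ge\eta\kappa/2$. Unroll the recursion and use $(1+\eta\omega)^{-J}\le r^2\le\chi$. We find that a quiet window satisfies
\[
\Big|y_0+\sum_{k<J}c_k\ip v{\xi_k}\Big|\le3\chi .
\]
This event depends only on the perturbations in the window. Some coordinate of $v$ has magnitude at least $N^{-1/2}$. Conditioning on all perturbations except that coordinate of $\xi_0$ shows that the event has probability at most
\[
\frac{3\chi\sqrt N}{c_0r}\le\frac{24\Lambda J^2\sqrt N\,r^{1/3}}{\eta\kappa}\le\frac12 .
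\]

Call a window \emph{bad} if it is quiet and the Hessian at its starting point has an eigenvalue below $-\kappa$. Given the past, each window is bad with probability at most $1/2$. By the Azuma--Hoeffding inequality, with probability at least $1-e^{-J'/8}\ge1-\epsilon$, fewer than $3J'/4$ windows are bad. Some window is then quiet but not bad. By~(ii), it starts within distance $\varrho/\kappa$ of a point $x^*\in\mathcal X$.

\medskip\noindent\emph{The iterates remain near $x^*$.} Since $x^*$ minimizes $f$, we have $\nabla^2f(x^*)\succeq0$. So~(ii) applies throughout a neighborhood of $x^*$, and letting $x\to x^*$ in~(ii) gives $\nabla^2f(x^*)\succeq\kappa\,\Id$. Within distance $\kappa/(2\Lambda)$ of $x^*$, the Hessian therefore lies between $\frac\kappa2\Id$ and $\Lambda\,\Id$. In this region,
\[
\|x_{k+1}-x^*\|\le(1-\eta\kappa/2)\|x_k-x^*\|+\eta\nu .
\]
Since $\nu\le\varrho/2$, all later iterates remain within distance $\varrho/\kappa\le\min(\epsilon,\kappa/(2\Lambda))$ of $x^*$.\qed

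\subsection{Proof of Proposition~\ref{prop:counter}}\label{app:counter}

In both parts we exhibit a closed ball that contains no relabeling of $\Theta^*$, and on whose boundary $\cL$ is larger than at its center. The minimum of $\cL$ over this ball is attained in the interior, so it is a local minimum. It is not global, because $\cL(\Theta)=0$ forces the two mixtures to coincide.

\medskip\noindent\emph{Part (a).} This is the familiar bad configuration for EM; compare~\cite{JZB16}. Let the points $\alpha\mu_i^*$ form an equilateral triangle of side $s$. For $z=(z_1,z_2,z_3)\in\R^6$ with $\|z\|\le1$, consider the student
\[
\alpha\mu_1=\tfrac12\alpha(\mu_1^*+\mu_2^*)+z_1,\qquad\alpha\mu_2=\alpha\mu_3^*+z_2,\qquad\alpha\mu_3=\alpha\mu_3^*+z_3 .
\]
Let $x=\alpha\mu_i^*+Z$ with $\|Z\|\le s/10$, which fails with probability $e^{-\Omega(s^2)}$. The true softmax puts all but $e^{-\Omega(s^2)}$ of its weight on center $i$. The student softmax does the same on center $1$ if $i\in\{1,2\}$, and on centers $2$ and $3$ together if $i=3$. Also $\|\mathcal A\|=O(s)$ for every $x$. So as $s\to\infty$, uniformly in $z$,
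\[
\cL=\tfrac23\big(s^2/4+\|z_1\|^2\big)+\tfrac13F(z_2,z_3)+o(1).
\]
Here $F$ is the mean squared difference, under $\cN(0,\Id)$, between the scores of $\cN(0,\Id)$ and $\frac12\cN(z_2,\Id)+\frac12\cN(z_3,\Id)$. It is continuous and vanishes only at $z_2=z_3=0$. Hence for large $s$, the loss on the sphere $\|z\|=1$ exceeds the loss at $z=0$.

\medskip\noindent\emph{Part (b).} Let $\Theta_\phi$ have rows $(\cos\phi_i,\frac13\sin\phi_i)$, where $\phi_i=\phi+2\pi i/3$ for $i=1,2,3$. Up to relabeling, $\Theta^*=\Theta_{\pi/6}$, and the curve $\phi\mapsto\Theta_\phi$ is a connected component of $\cM$. The third moment of $\Theta_\phi$ has entries
\[
T_{111}=\tfrac14\cos3\phi,\quad T_{112}=\tfrac1{12}\sin3\phi,\quad T_{122}=-\tfrac1{36}\cos3\phi,\quad T_{222}=-\tfrac1{108}\sin3\phi .
\]
With $u=\sin3\phi$, Lemma~\ref{lem:expand} gives
\[
32\,\ell_6(\Theta_\phi)=\tfrac{28}{27}(1-u^2)+\tfrac{244}{729}(1-u)^2 .
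\]
The derivative in $u$ at $u=-1$ is $\frac{56}{27}-\frac{976}{729}>0$. So the mirror image $\Theta_{-\pi/6}$ of the true triangle is a strict local minimum of $\ell_6$ on $\cM$. Choose a small sphere $\mathcal S$ around it such that $\ell_6>\ell_6(\Theta_{-\pi/6})$ on $\mathcal S\cap\cM$. For small $\alpha$, the expansion~\eqref{eq:expand} gives, uniformly on $\mathcal S$,
\[
\alpha^{-6}\cL\ge\alpha^{-2}\big(\|m\|^2+\|\Sigma-\Sigma^*\|^2\big)+\ell_6-O(\alpha^2).
\]
By Fact~\ref{fact:gjz}, the expression in parentheses vanishes only on $\cM$. By compactness,
\[
\liminf_{\alpha\to0}\ \min_{\mathcal S}\alpha^{-6}\cL\ \ge\ \min_{\mathcal S\cap\cM}\ell_6\ >\ \ell_6(\Theta_{-\pi/6})=\lim_{\alpha\to0}\alpha^{-6}\cL(\Theta_{-\pi/6}).
\]
So for all sufficiently large $t$, the loss on $\mathcal S$ exceeds the loss at its center.\qed

\end{document}
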